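\documentclass{amsart}
\usepackage{amsmath,amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\DeclareMathOperator{\vol}{vol}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\title{Large Volume Knots on Genus One Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curves on five or more pages of a genus one open book form a hyperbolic link as soon as neighboring curves are different. We prove this by an Euler characteristic count. It yields a short proof of Baker's theorem on hyperbolic knots in $L(r,1)\#L(s,1)$ with lens space surgeries, with no cusp estimates, computer verification, or special values of $r$ and $s$. The proof also shows that the volumes of these knots are unbounded for every $(r,s)\neq(0,0)$, as Baker expected.
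\end{abstract}

\maketitle

\section{The main results and context}

Let $F$ be an oriented torus with one boundary component, and let $Y_\varphi$ be the closed $3$--manifold given by the open book with page $F$ and monodromy $\varphi$. By a {\em curve} we always mean a non-separating simple closed curve in $F$. Placing a curve on a page makes it a knot in $Y_\varphi$, framed by that page. Write $\varphi_*$ for the action of $\varphi$ on $H_1(F)$ and $x\cdot y$ for the intersection pairing.

\begin{theorem}\label{thm:general}
Fix a monodromy $\varphi$.
\begin{enumerate}
\item Let $K,K'$ be curves with $[K]\cdot[K']=1$, and write $\varphi_*[K]=u[K]+t[K']$. Surgery on $K\subset Y_\varphi$ along the page framing gives the lens space $L(t,-u)$.
\item If $\varphi_*\neq\pm I$, then the curves include hyperbolic knots in $Y_\varphi$ of arbitrarily large volume, and the surgeries on these give infinitely many lens spaces.
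\end{enumerate}
\end{theorem}

Specializing $\varphi$ to a product of two powers of Dehn twists gives the main theorem of Baker \cite[Theorem~2]{cabling} in a stronger form.

\begin{theorem}\label{thm:main}
Let $r,s$ be integers and $p,q$ coprime integers, and choose integers $p',q'$ with $qp'-pq'=1$. Then $L(r,1)\#L(s,1)$ contains a knot $K^{p,q}_{r,s}$ on which an integral surgery gives
\[
L(sp^2-rspq+rq^2,\; spp'-rspq'+rqq'-1).
\]
For fixed $(r,s)\neq(0,0)$, this family contains infinitely many distinct hyperbolic knots, and their volumes are unbounded.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The statement about volumes in \cite{cabling} assumes $|r|,|s|\notin\{0,2,3\}$. Its extension to all $(r,s)\neq(0,0)$ is predicted in the remark that follows it there.
\item As in \cite{cabling}, $L(t,u)$ is $-t/u$--surgery on the unknot, so $S^3$ and $S^1\times S^2$ count as lens spaces. We identify manifolds up to homeomorphism; see Remark~\ref{rem:orient} for orientations.
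\item The hypothesis in Theorem~\ref{thm:general}(2) is necessary. If $\varphi_*=\pm I$, then $\varphi$ is central in the mapping class group of $F$, so any two curves are related by a homeomorphism of $Y_\varphi$.
\end{enumerate}
\end{remark}

The work lies in the following criterion. Our conventions for open books are in Section~\ref{sec:openbooks}.

\begin{prop}\label{prop:five}
Let $c_1,\dots,c_n$ be curves with $[c_i]\neq\pm[c_{i+1}]$ for $i<n$ and $\varphi_*[c_n]\neq\pm[c_1]$, and let $0<\theta_1<\dots<\theta_n<1$. If $n\geq5$, then the link $L\subset Y_\varphi$ with components $L_i=c_i\times\{\theta_i\}$ is hyperbolic.
\end{prop}

\subsection{Earlier work}

The surgery duals of the hyperbolic knots $K^{p,q}_{r,s}$ with $|r|,|s|>1$ show that the Cabling Conjecture does not carry over to lens spaces. Baker conjectured that they are the only hyperbolic knots in lens spaces with non-prime surgeries, but Gainullin found another \cite{gainullin}.

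Baker constructs the knots as lifts of arcs on closed $3$--braids and notes that they lie on a genus one fiber; we take that description as the definition. He then presents their exteriors as Dehn fillings of minimally twisted chain links. One of the filling slopes is the fixed integer $s$, and the difficulty is to show that this filling is hyperbolic. For $|s|>3$ he combines cusp estimates of Futer--Purcell with the $6$--Theorem and Perelman's Geometrization Theorem. For $|s|=1$ he uses the work of Neumann--Reid on chain links \cite{neumannreid}. For $|s|=2,3$ he uses SnapPy, which can check only finitely many chains and so does not give unbounded volume.

Proposition~\ref{prop:five} replaces these three arguments together with the passage through braids, continued fractions, and chain links. Its one geometric input is Thurston's hyperbolization of Haken manifolds.

The other steps are known, and we include their short proofs. Theorem~\ref{thm:general}(1) is Berge's argument for doubly primitive knots \cite{berge}. The nested twisting of Lemma~\ref{lem:twist}, and its use with the Dehn Surgery Theorem and Adams's bound, come from Baker's paper on the trefoil and figure eight fibers \cite{bakergofk}. There he identifies the exteriors of his links with those of chain links, mentioning without details that their hyperbolicity could also be shown directly.

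The method of Proposition~\ref{prop:five} has precedents as well. Counting Euler characteristic in the pattern that pages cut on a surface is basic to the braid foliations of Birman--Menasco \cite{birmanmenasco} and the open book foliations of Ito--Kawamuro \cite{itokawamuro}. Our count parallels the Gersten--Stallings angle condition for triangles of groups \cite{stallings}. Baker \cite{bakersurfaces} studies surfaces that avoid one curve on a page by minimizing their intersection with the binding. Adams et al.\ \cite{decomposition} also prove hyperbolicity by cutting into wedges about a circle, under the hypothesis that the manifolds obtained by repeatedly reflecting each wedge are hyperbolic.

\section{The basics}

\subsection{Curves and open books}\label{sec:openbooks}

Isotopy classes of unoriented curves correspond to primitive classes in $H_1(F)$ up to sign. Cutting $F$ along a curve leaves a pair of pants. An arc properly embedded in $F$ either cuts off a disk or is non-separating. Let $\tau_c$ be the Dehn twist about a curve $c$ that acts on homology by
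\begin{equation}\label{eq:twist}
x\mapsto x+(x\cdot[c])\,[c].
\end{equation}

A {\em monodromy} is a homeomorphism $\varphi$ of $F$ fixing $\bdry F$ pointwise. To form $Y_\varphi$ from $F\times[0,1]$, identify $(x,1)$ with $(\varphi(x),0)$ and collapse $\{x\}\times[0,1]$ to a point for each $x\in\bdry F$. The {\em pages} $F\times\{\theta\}$ have a common boundary $B$, the {\em binding}. The region between two pages is a {\em wedge}. It is a genus two handlebody, and its projection to $F$ is a homotopy equivalence that restricts to a homeomorphism on each page. (If the wedge contains the gluing, project by $\varphi$ on the part preceding it.)

\subsection{Twisting by surgery}

For a knot $L_j$ on a page, let $\mu_j$ be its meridian and $\lambda_j$ the longitude given by the page.

\begin{lemma}\label{lem:twist}
Let $c_0,\dots,c_k$ be curves and let $0<\theta_{-k}<\dots<\theta_k<1$. Let $X$ be the exterior in $Y_\varphi$ of the $2k+1$ knots $L_j=c_{|j|}\times\{\theta_j\}$. For each integer $m$, the exterior of the curve
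\[
K_m=\tau_{c_k}^m\cdots\tau_{c_1}^m(c_0)
\]
is obtained by filling $X$ along a slope $\mu_j\pm m\lambda_j$ for each $j\neq0$.
\end{lemma}

\begin{proof}
For $j\geq1$, let $h_j$ be $\tau_{c_j}^m\times\mathrm{id}$ on $F\times[\theta_{-j},\theta_j]$ and the identity elsewhere. It is discontinuous only on thin annuli about $L_{-j}$ and $L_j$. It restricts to a homeomorphism of the exterior of this pair that twists each boundary torus $\pm m$ times along its longitude. Thus it extends to a homeomorphism from the stated surgery on the pair to $Y_\varphi$. It is the identity near $L_{\pm i}$ for $i>j$. Applying $h_1,\dots,h_k$ in turn therefore identifies the result of all the surgeries with $Y_\varphi$ and carries $L_0$ to $K_m$.
\end{proof}

\subsection{Hyperbolic manifolds}

Let $X$ be a compact, connected, orientable $3$--manifold whose boundary consists of $n\geq1$ tori. It is {\em hyperbolic} if its interior has a complete hyperbolic metric of finite volume. We use the following classical results. All surfaces are embedded.

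\begin{itemize}
\item[(A)] (Thurston \cite{thurston}.) If $X$ is irreducible, is not Seifert fibered, and every incompressible torus in $X$ is boundary parallel, then $X$ is hyperbolic.
\item[(B)] (Waldhausen \cite[\S5]{waldhausen}.) If $X$ is irreducible, an incompressible torus whose fundamental group is conjugate into that of a boundary torus is boundary parallel.
\item[(C)] (Thurston \cite{thurston}; see also \cite{neumannzagier}.) Suppose $X$ is hyperbolic. Let $X_1,X_2,\dots$ be Dehn fillings of a fixed set of its boundary tori, with no slope used twice on the same torus. Then $X_m$ is hyperbolic for large $m$, and $\vol X_m\to\vol X$.
\item[(D)] (Adams \cite{adams}.) If $X$ is hyperbolic, then $\vol X\geq nv_3$, where $v_3>1$ is the volume of the regular ideal tetrahedron.
\end{itemize}

When $n\geq4$, the Seifert fibered hypothesis in (A) need not be checked. Indeed, in a Seifert fibered $X$, the vertical torus over a loop cutting off exactly two boundary circles of the base is incompressible and not boundary parallel.

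\section{The main arguments}

\subsection{Links on five or more pages}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Write $Y=Y_\varphi$. Let $F_i$ be the page containing $L_i$, and let $W_i$ be the wedge between $F_i$ and $F_{i+1}$, with indices mod $n$. The hypothesis says that
\begin{equation}\label{eq:indep}
[L_i] \text{ and } [L_{i+1}] \text{ are linearly independent in } H_1(W_i)\cong H_1(F).
\end{equation}

Suppose $L$ is not hyperbolic. If $Y-L$ is reducible, let $S\subset Y-L$ be an essential sphere. Otherwise (A) provides an incompressible torus $S$ that is not boundary parallel. Make $S$ transverse to $B$ and to each $F_i$, and set $\Gamma=S\cap(F_1\cup\dots\cup F_n)$. This set is non-empty, because a handlebody contains no essential sphere or incompressible torus. It consists of some circles missing $B$, together with a graph whose $v=|S\cap B|$ vertices all have valence $n$. Choose $S$ to minimize first $v$ and then the number of circles.

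\medskip
\noindent{\em Step 1: No component of $S\cap F_i$ cuts a disk off $F_i$.}
Otherwise take an innermost such disk $D$. It misses $L_i$, since $L_i$ is non-separating and disjoint from $S$. If $D$ is cut off by an arc, pushing $S$ across $D$ lowers $v$. If $D$ is cut off by a circle, compress $S$ along $D$. One of the resulting components is again an essential sphere or, by irreducibility in the torus case, a torus isotopic to $S$. It has no more vertices and fewer circles. Both outcomes contradict minimality.

\medskip
\noindent{\em Step 2: $S$ is a torus missing $B$, and $\Gamma$ cuts it into annuli.}
Call the components of the surfaces $S\cap W_i$ {\em faces}. A boundary component of a face in $W_i$ is either one of the circles or a cycle of edges lying alternately in $F_i$ and $F_{i+1}$.

No disk face is bounded by a circle, by Step 1 and the $\pi_1$--injectivity of the pages in $W_i$. Nor is one bounded by two edges. Those edges would project to arcs in $F$ that are homotopic rel endpoints. One edge misses $L_i$ and the other misses $L_{i+1}$, so by \eqref{eq:indep} their common class in $H_1(F,\bdry F)$ would pair trivially with all of $H_1(F)$. But the arcs are non-separating by Step 1.

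Thus each disk face has at least four of the $nv$ corners, and there are at most $nv/4$ disk faces. The other faces have $\chi\leq0$, so
\[
0\leq\chi(S)=v-\frac{nv}{2}+\sum_{\text{faces }f}\chi(f)\leq v-\frac{nv}{2}+\frac{nv}{4}=\frac{(4-n)v}{4}.
\]
As $n\geq5$, this forces $v=0$. Then there are no disk faces, so $\chi(S)=0$ and every face is an annulus.

\medskip
\noindent{\em Step 3: $S$ is compressible or boundary parallel.}
Since $L_i$ cuts $F_i$ into a pair of pants, Step 1 shows that each circle of $S\cap F_i$ is parallel in $F_i$ to $L_i$ or to $B$. The two ends of an annulus in $W_i$ are homologous up to sign, whereas $[B]=0$, $[L_i]$, and $[L_{i+1}]$ are distinct up to sign. As $S$ is connected, all the circles are therefore parallel to a single component $J$ of $L\cup B$. Let $U$ be a thin tubular neighborhood of $J$, meeting each wedge that contains $J$ in a solid torus. Isotope $S$ so that the circles slide along their pages into $U$.

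Let $\delta$ be a spanning arc of a face in a wedge $W$, and close it to a loop by a path in $U\cap W$. Let $g\in\pi_1(W)$ be the class of $J$, which generates $\pi_1(U\cap W)$. The face shows that our loop conjugates $g$ to $g^{\pm1}$. In the free group $\pi_1(W)$, the element $g$ is a member of a basis or the commutator of a basis. It is thus not a proper power, and so $\langle g\rangle$ is its own normalizer. Hence the loop lies in $\langle g\rangle$, and $\delta$ is homotopic in $W$, rel endpoints, into $U$. The homotopy can be taken to miss $L$, since $L$ meets $W$ only in $\bdry W$.

Now $\pi_1(S)$ is generated by one of the circles and a loop made of spanning arcs. Its image in $\pi_1(Y-L)$ therefore lies in that of $\pi_1(U-L)$. If $J=B$, this group is cyclic and $S$ is compressible. If $J\subset L$, then $S$ is boundary parallel by (B). Either way we have a contradiction.
\end{proof}

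\subsection{Lens space surgeries and volumes}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) Put $K$ on the page $F\times\{\frac12\}$, in the common boundary of the wedges $F\times[0,\frac12]$ and $F\times[\frac12,1]$. Surgery along the page framing amounts to attaching a $2$--handle along $K$ to each wedge and gluing the new boundaries together. An arc of $F$ crossing $K$ once sweeps out a disk in each wedge that meets $K$ once, so each wedge becomes a solid torus. Their common boundary is the page $F\times\{0\}$ capped off by a disk. Their meridians are $K\times\{0\}$ and $K\times\{1\}=\varphi(K)\times\{0\}$, since each of these cobounds a vertical annulus with the attaching curve. This is a Heegaard diagram of $L(t,u)\cong L(t,-u)$.

(2) Since $\varphi_*\neq\pm I$, some curve $c$ has $\varphi_*[c]\neq\pm[c]$: try two basis vectors and their sum. Choose a curve $d$ meeting $c$ once. Fix $k\geq2$, let $c_k,c_{k-1},\dots,c_0$ be the alternating sequence $c,d,c,d,\dots$, and take $X$ and $K_m$ as in Lemma~\ref{lem:twist}. The $2k+1$ curves of the link alternate between $c$ and $d$, beginning and ending with $c$. So $X$ is hyperbolic by Proposition~\ref{prop:five}, and $\vol X>2k+1$ by (D). By Lemma~\ref{lem:twist} and (C), for all large $m$ the knot $K_m$ is hyperbolic with volume greater than $2k+1$. As $k$ is arbitrary, the volumes are unbounded.

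By \eqref{eq:twist}, $[K_m]$ is a polynomial in $m$ with leading term $\pm m^k[c]$. The parameter $t=[K_m]\cdot\varphi_*[K_m]$ of the lens space thus has leading term $m^{2k}\,[c]\cdot\varphi_*[c]\neq0$, so $|t|\to\infty$ with $m$.
\end{proof}

\subsection{The knots $K^{p,q}_{r,s}$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take curves $a,b$ meeting once with $[a]\cdot[b]=1$, and let $\varphi=\tau_b^r\tau_a^s$. This open book is the plumbing of two open books with annular pages, whose monodromies are the $r$th and $s$th powers of the twist about the core. These describe $L(r,1)$ and $L(s,1)$, up to reversing both orientations. Plumbing open books gives the connected sum of their manifolds \cite[\S2]{etnyre}, so $Y_\varphi\cong L(r,1)\#L(s,1)$.

Let $K=K^{p,q}_{r,s}$ be the curve in the class $q[a]+p[b]$, and let $K'$ be the curve in the class $q'[a]+p'[b]$. Then $[K]\cdot[K']=1$. By \eqref{eq:twist},
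\[
\varphi_*=\mat{1}{0}{r}{1}\mat{1}{-s}{0}{1}=\mat{1}{-s}{r}{1-rs},
\]
so $\varphi_*[K]=(q-sp)[a]+(rq+p-rsp)[b]$. This equals $u[K]+t[K']$, where
\begin{align*}
t&=[K]\cdot\varphi_*[K]=sp^2-rspq+rq^2,\\
-u&=[K']\cdot\varphi_*[K]=spp'-rspq'+rqq'-1.
\end{align*}
Theorem~\ref{thm:general}(1) gives the surgery. If $(r,s)\neq(0,0)$, then $\varphi_*\neq\pm I$. Every curve is some $K^{p,q}_{r,s}$, so Theorem~\ref{thm:general}(2) gives hyperbolic knots of unbounded volume in this family. Since volume is a topological invariant, infinitely many of them are distinct.
\end{proof}

\begin{remark}\label{rem:orient}
The Heegaard diagram in Theorem~\ref{thm:general}(1) also determines the oriented lens space, up to one sign independent of $\varphi$ and $K$. To fix that sign, take $s=1$ and $K=a$; the knot then lies in a ball and the surgery returns $L(r,1)$. So if $Y_\varphi$ is oriented as $L(r,1)\#L(s,1)$, the surgery gives $L(t,u)$, the mirror of the space displayed in Theorem~\ref{thm:main}. We have kept the formula as it appears in \cite{cabling}.
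\end{remark}

\end{document}
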